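\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm\,d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{Large global solutions of Streater's energy-transport model\\
with Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streater's model describes Brownian particles that exchange energy with a
heat-conducting medium. The drift is inversely proportional to the
temperature and the heat source has no sign, so the temperature might reach
zero in finite time. We solve the problem of global existence for large data
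in $\R^d$, $d\ge3$, for particles with Coulomb repulsion. Weak solutions
conserving mass and energy exist for every value of the ratio $\tau$ of the
two diffusivities. For $\tau$ in an explicit interval $(\tau_d,1]$ we obtain a
unique global smooth solution. Its temperature stays bounded away from zero and
its density is asymptotically Gaussian. For $\tau=1$ global regularity holds in
all dimensions $d\ge1$, and the temperature never falls below
$\exp(-2\|u_0\|_\infty^{1/2})$ times its initial infimum. The proofs rely on new
Lyapunov functionals and on an invariant region.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the nonisothermal drift-diffusion system
\begin{equation}
\left\{
\begin{aligned}
&u_t=\nabla\cdot\Bigl(\nabla u+\frac u\theta\nabla\varphi\Bigr),\\
&\tau\theta_t=\Delta\theta
 +\nabla\varphi\cdot\Bigl(\nabla u+\frac u\theta\nabla\varphi\Bigr),\\
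&-\Delta\varphi=u,\\
&u(0)=u_0,\ \ \theta(0)=\theta_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0.
\tag{S}
\end{equation}
Here $u\ge0$ is the density of a cloud of charged Brownian particles, $\varphi$
is their electric potential, and $\theta>0$ is the temperature of the medium.
The factor $1/\theta$ comes from Einstein's relation. The source in the second
equation is the power of the electric force: particles heat the medium when they
move down the potential, and cool it when diffusion carries them up. The
physical coefficients are taken constant. After rescaling only one parameter
remains, namely the ratio $\tau>0$ of the diffusivity of the particles to the
thermal diffusivity.

The model was derived by Streater \cite{S1,S2}, for a given potential, as an
extension of the Smoluchowski equation that obeys the first and second laws of
thermodynamics. The coupling with the Poisson equation was studied by Biler,
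Krzywicki and Nadzieja \cite{BKN}. If the temperature is held equal to $1$, one
recovers the Debye system
\begin{equation}
u_t=\Delta u+\nabla\cdot(u\nabla\varphi),\qquad -\Delta\varphi=u.
\tag{D}
\end{equation}
For (D) in $\R^d$, all the $L^q$ norms of $u$ are nonincreasing, and the
existence and asymptotics of solutions are well understood, see \cite{BHN,BD}.
That argument breaks down when $\theta$ varies. The entropy does not replace
it, since it bounds $\log\theta$ only in an integral norm, whereas the equations
contain $1/\theta$.

Much of the literature on Streater's models therefore concerns steady states,
see \cite{BKN,BDEMN}. For a variant in which the heat is carried by the
particles, relative entropies and intermediate asymptotics are studied in
\cite{BDEK}. The closest result on global solvability that we know is due to
Suzuki \cite{Su}. It treats Streater's model in bounded domains of dimension at
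most two, and gives a global solution provided that the entropy production stays
bounded. For related nonisothermal systems, global solutions are known near
constant states \cite{HLLL}, for nearly constant initial temperature \cite{AL},
without electric field \cite{ZJ,FHKM}, or under other constitutive laws
\cite{BPZ}. To our knowledge, the two basic questions for (S) have remained
open: {\em do large data give rise to global solutions?} and {\em can the
particles cool the medium to absolute zero?}

\subsection*{Overview of the results}

Except in the last section, our results concern $d\ge3$ and data such that
\begin{equation}
\label{data}
0\le u_0\in L^1\cap L^\infty,\qquad \theta_0-1\in L^1\cap L^\infty,
\qquad \inf\theta_0>0 .
\end{equation}
The value $1$ of the temperature at infinity is a normalization, and no size
condition is imposed.

Theorem~\ref{th:weak} answers the first question: for every $\tau>0$ there is a
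global weak solution, which conserves mass and energy. The main point is that
$\int(u^2/2-\tau u\log\theta)$, combined with the energy and a truncated
entropy, is a Lyapunov functional. Its dissipation bounds the particle flux in
$L^2$ of space-time, so that no defect measure appears in the heat equation.

Theorem~\ref{th:smooth} answers the second question in the negative when
\begin{equation}
\label{range}
\tau_d<\tau\le1,\qquad \tau_d=\tfrac12\bigl(\sqrt{(d+1)(d+9)}-d-3\bigr).
\end{equation}
For instance, $\tau_3=2\sqrt3-3<\frac12$. In this range there is a unique global
smooth solution, the functions $u$, $\theta$ and $1/\theta$ are bounded
uniformly in time, and we identify the large time behaviour. Here we use a
family of functionals with densities $\theta^{-p}\Phi(u)$, where $\Phi$ is of
Bessel type. They are monotone as long as $p(1-\tau)\le\tau(3+\tau)$, and
\eqref{range} is the condition under which we can take $p>d$.

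When $\tau=1$, every $p$ is admissible, and there is a pointwise counterpart of
these estimates. Theorem~\ref{th:max} gives a global smooth solution with
\[
\theta(x,t)\ge(\inf\theta_0)\exp\bigl(-2\|u_0\|_\infty^{1/2}\bigr)
\]
in every dimension $d\ge1$. The same bound holds in the presence of a
time-dependent external field of any strength, provided that its divergence is
nonpositive. This is a quantitative form of the unattainability of absolute
zero.

Several general devices come from other problems. Products of a power of one
unknown and a negative power of the other were used for activator-inhibitor
systems in \cite{MT}, for chemotaxis with singular sensitivity in \cite{W}, and
for energy transport in \cite{ZJ}. Adding a divergence to make a dissipation
pointwise nonnegative is the method systematized in \cite{JM}. Invariant regions
go back to \cite{We,CCS}, and singular heat sources are a standard
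regularization for heat-conducting fluids \cite{FN}.

\subsection*{Further questions}

We do not prove that the weak solutions are smooth or unique when $\tau$ lies
outside \eqref{range}, and we do not know whether this range is optimal. All our
estimates use the inequality $\Delta\varphi\le0$. They do not cover
gravitational attraction, confining potentials, or walls against which the field
pushes the particles. In particular, the boundary value problem of \cite{Su} is
not a special case of ours.

\subsection*{Notation}

Integrals without a domain are over $\R^d$, $\|\cdot\|_q$ is the norm of
$L^q(\R^d)$, and $\inf$, $\sup$ are essential bounds. Constants $C,c>0$ may
depend on $d$, $\tau$, the exponents and the data. We put
$K(x)=-x/(|\mathbb S^{d-1}||x|^d)$, so that the Poisson equation in (S) means
$\nabla\varphi=K*u$. Since $K\in L^1+L^\infty$, the field is bounded when
$u\in L^1\cap L^\infty$. We denote the field by $b$, and write throughout
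\begin{equation}
\label{XYB}
X=\nabla u,\qquad Y=\frac{\nabla\theta}{\theta},\qquad
B=\frac b\theta,\qquad J=X+uB .
\end{equation}

\section{Local solutions and a positivity criterion}

Let $N=d+2$. Fix a smooth function $h\ge0$ on $(0,\infty)$ with
$h(\theta)=\theta^{-N}$ for $\theta\le\frac14$ and $h(\theta)=0$ for
$\theta\ge\frac12$. For $\varepsilon\ge0$ consider
\begin{equation}
u_t=\nabla\cdot J,\qquad
\tau\theta_t=\Delta\theta+b\cdot J+\varepsilon h(\theta),\qquad
b=K*\e^{\varepsilon\Delta}u+F.
\tag{S$_\varepsilon$}
\end{equation}
The given vector field $F(x,t)$ is smooth, bounded with all its derivatives, and
satisfies $\nabla\cdot F\le0$. It is zero in Sections~\ref{sec:weak} and
\ref{sec:smooth}, and then (S$_0$) is (S). Set
\[
\rho=-\nabla\cdot b=\e^{\varepsilon\Delta}u-\nabla\cdot F,\qquad
f=u\rho+\frac{u|b|^2}{\theta}+\varepsilon h(\theta).
\]
Since $b\cdot J+\varepsilon h(\theta)=\nabla\cdot(ub)+f$, the integral form of
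(S$_\varepsilon$) is
\begin{subequations}
\begin{align}
\label{mildu}
u(t)&=\e^{t\Delta}u_0+\int_0^t\nabla\cdot\e^{(t-s)\Delta}(uB)(s)\dd s,\\
\label{mildt}
\theta(t)&=\e^{t\Delta/\tau}\theta_0+\frac1\tau\int_0^t
 \e^{(t-s)\Delta/\tau}\bigl(\nabla\cdot(ub)+f\bigr)(s)\dd s .
\end{align}
\end{subequations}
A {\em mild solution} on $[0,T^*)$ is a solution of these equations such that
$\theta>0$ and $\|u\|_1+\|u\|_\infty+\|\theta\|_\infty+\|1/\theta\|_\infty$ is
bounded on $[0,T]$ for each $T<T^*$.

\begin{proposition}
\label{pr:local}
Let $d\ge1$, $\tau>0$, $0\le u_0\in L^1\cap L^\infty$, $\theta_0\in L^\infty$ and
$\inf\theta_0>0$. Then {\rm(S$_\varepsilon$)} has a unique maximal mild
solution. If $T^*<\infty$, then $\|u(t)\|_\infty+\|1/\theta(t)\|_\infty$ is
unbounded as $t\nearrow T^*$. We have $u\ge0$ and $\int u(t)=M:=\int u_0$. The
solution is smooth, with bounded derivatives, on compact subintervals of
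$(0,T^*)$.

If $F=0$ and $\theta_0-1\in L^1$, then $u,\theta-1\in C([0,T^*);L^1)$, and their
derivatives are also bounded in $L^1$ on compact subintervals of $(0,T^*)$.
\end{proposition}

\begin{proof}
Consider the pairs $(u,\theta)$ satisfying, on $(0,T)$,
\[
\|u(t)\|_{L^1\cap L^\infty}\le\|u_0\|_{L^1\cap L^\infty}+1,\qquad
\|\theta(t)-\e^{t\Delta/\tau}\theta_0\|_\infty\le\tfrac12\inf\theta_0 .
\]
On this set, $uB$ and $ub$ are bounded Lipschitz functions of $(u,\theta)$ with
values in $L^1\cap L^\infty$, and so is $f$ with values in $L^\infty$. The time
integrals contribute a factor $C(\sqrt T+T)$. The contraction principle thus
applies on an interval whose length is controlled by
$\|u_0\|_{L^1\cap L^\infty}$ and $\inf\theta_0$, and the same estimates give
uniqueness. If $F=0$ and $\theta_0-1\in L^1$, the iteration also preserves
$\theta-1\in C([0,T];L^1)$, because $h(\theta)\le C|\theta-1|$.

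For $s>0$, the nonlinearities preserve the H\"older--Zygmund space
$B^s_{\infty,\infty}$, while the time integrals gain any number of derivatives
less than one. Iterating gives smoothness for $t>0$. The same bootstrap for
$(u,\theta-1)$ in the algebra $B^s_{1,\infty}\cap B^s_{\infty,\infty}$ gives the
last assertion. Finally, $u$ solves a linear Fokker--Planck equation with
bounded drift, so it is nonnegative and its mass is conserved. The blowup
alternative follows.
\end{proof}

In particular $\rho\ge0$. The next lemma turns an integral bound on $1/\theta$
into a pointwise one. It allows $T^*=\infty$.

\begin{lemma}
\label{lem:pos}
Suppose that, for some $p>d$,
\[
\sup_{0<t<T^*}\Bigl(\|ub\|_\infty+\|f\|_{L^d+L^\infty}
+\|\theta\|_{L^1+L^\infty}+\int_{\{\theta\le1/4\}}\theta^{-p}\Bigr)<\infty .
\]
Then $\theta$ and $1/\theta$ are bounded on $\R^d\times(0,T^*)$.
\end{lemma}

\begin{proof}
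Fix $t_0\in(0,T^*)$ and $\gamma\in(d/p,1)$. It suffices to consider $t>t_0$.
Starting \eqref{mildt} at time $t-t_0$ gives, for the inhomogeneous H\"older
norm,
\[
\|\theta(t)\|_{C^\gamma}\le C+C\int_0^{t_0}s^{-(1+\gamma)/2}\dd s=:L .
\]
If $\theta(x_0,t)=\delta\le\frac18$, then $\theta(\cdot,t)\le2\delta$ on the ball
of centre $x_0$ and radius $(\delta/L)^{1/\gamma}$. Hence
$\delta^{d/\gamma-p}\le C$. The exponent is negative, so $\delta\ge c$.
\end{proof}

We close this section with two identities, for $d\ge3$, $F=0$ and data as in
\eqref{data}. The integrations by parts, here and in the next two sections, are
justified by the last part of Proposition~\ref{pr:local}. Since
$\ddt\frac12\int u\,(-\Delta)^{-1}\e^{\varepsilon\Delta}u=-\int b\cdot J$, the
energy
\begin{equation}
\label{energy}
\mathcal E=\tau\int(\theta-1)+\frac12\int u\,(-\Delta)^{-1}\e^{\varepsilon\Delta}u
\qquad\text{satisfies}\qquad \ddt\mathcal E=\varepsilon\int h(\theta).
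\end{equation}
The second term of $\mathcal E$ is nonnegative. Next, let $P\in C^1([0,\infty))$
with $P\ge0$ and $P(0)=0$, and let $p\ge0$. Integrating
$\nabla\cdot(\theta^{-p-1}P(u)b)$ over $\R^d$, we find
\begin{equation}
\label{null}
\int\theta^{-p}\bigl(P'(u)X-(p+1)P(u)Y\bigr)\cdot B
=\int\theta^{-p-1}P(u)\rho\ \ge0 .
\end{equation}
This is where the repulsive sign of the interaction enters the estimates.

\section{Study of {\rm(S)} for arbitrary $\tau$}
\label{sec:weak}

By a {\em global weak solution} of (S) we mean a pair $(u,\theta)$ such that
\[
0\le u\in L^\infty(0,\infty;L^1\cap L^2),\qquad
\theta-1\in C([0,\infty);L^1),\qquad \theta>0\ \text{a.e.},
\]
with $\nabla u\in L^1_{\rm loc}$ and
$J=\nabla u+u\nabla\varphi/\theta\in L^2(\R^d\times(0,\infty))$, and satisfying
\begin{equation}
\label{weak}
\begin{aligned}
&\int_0^\infty\!\!\int(u\zeta_t-J\cdot\nabla\zeta)+\int u_0\zeta(0)=0,\\
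&\int_0^\infty\!\!\int\bigl(\tau\theta\zeta_t+\theta\Delta\zeta
 +\zeta\,\nabla\varphi\cdot J\bigr)+\tau\int\theta_0\zeta(0)=0
\end{aligned}
\end{equation}
for all $\zeta\in C_c^\infty(\R^d\times[0,\infty))$. We take the representative
of $u$ that is weakly continuous in $L^2$.

\begin{theorem}
\label{th:weak}
Let $d\ge3$ and $\tau>0$. For all data satisfying \eqref{data}, system {\rm(S)}
has a global weak solution. Moreover,
$\nabla\log\theta\in L^2(\R^d\times(0,\infty))$, and the quantities
\[
\int u\qquad\text{and}\qquad \tau\int(\theta-1)+\frac12\int|\nabla\varphi|^2
\]
are constant for $t\ge0$.
\end{theorem}

The solution will be a limit of solutions of (S$_\varepsilon$). The first lemma
supplies the uniform bounds.

\begin{lemma}
\label{lem:F}
Under the assumptions of Theorem~\ref{th:weak}, the solution of
{\rm(S$_\varepsilon$)} satisfies
\begin{multline}
\label{apriori}
\sup_{0<t<T^*}\int\bigl(u^2+\theta-1-\log\theta\bigr)\\
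+\int_0^{T^*}\!\!\!\int\Bigl(|J|^2+|Y|^2+u|B+Y|^2
+\frac{\varepsilon h(\theta)}\theta\Bigr)\le C,
\end{multline}
with $C$ independent of $\varepsilon\ge0$.
\end{lemma}

\begin{proof}
Let $A=(1+\tau)^2$. Define $\eta$ by $\eta(0)=\eta'(0)=0$ and
$\eta''(u)=\min(A,1/u)$, so that $0\le\eta\le Au^2/2$. Put
\[
\mathcal F=\int\Bigl(\frac{u^2}2-\tau u\log\theta+A\eta(u)
-(A+1)\tau\log\theta\Bigr)+(A+1)\mathcal E .
\]
We have $(\log_+\theta)^2\le2(\theta-1-\log\theta)$, hence
$\tau u\log\theta\le u^2/4+2\tau^2(\theta-1-\log\theta)$. As $A+1-2\tau\ge2$,
\begin{equation}
\label{coerc}
\mathcal F\ge\int\Bigl(\frac{u^2}4+2\tau(\theta-1-\log\theta)\Bigr).
\end{equation}
Also, $\mathcal F(0)$ is bounded independently of $\varepsilon$.

The equations give
\begin{align*}
-\ddt\int\frac{u^2}2&=\int\bigl(|J|^2-uB\cdot J\bigr),\\
\tau\ddt\int u\log\theta
 &=\int\Bigl(-\tau J\cdot Y-X\cdot Y+u|Y|^2+uB\cdot J
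 +\frac{\varepsilon uh}\theta\Bigr),\\
-\ddt\int\eta(u)&=\int\eta''(u)\bigl(|J|^2-uB\cdot J\bigr),\\
\tau\ddt\int\log\theta&=\int\Bigl(|Y|^2+B\cdot J+\frac{\varepsilon h}\theta\Bigr).
\end{align*}
Let $R(u)=A\int_0^u(1-As)_+\dd s$. Then $R'=A(1-u\eta'')$ and
$0\le R\le\min(Au,\frac12)$. We combine the four identities with
\eqref{energy}, substitute $X=J-uB$, and use $h\le h/(2\theta)$. Dropping
nonnegative terms, we get
\begin{multline*}
-\ddt\mathcal F\ge\int\Bigl(|J|^2-(1+\tau)J\cdot Y+(A+1)|Y|^2\\
+uB\cdot Y+u|Y|^2+(1+R')B\cdot J+\frac{\varepsilon h}{2\theta}\Bigr).
\end{multline*}
By \eqref{null} with $p=0$ and $P=u+R$,
\[
\int(1+R')B\cdot J\ge\int\bigl((u+R)B\cdot Y+u|B|^2\bigr).
\]
The terms carrying the factor $u$ now form a square:
\[
-\ddt\mathcal F\ge\int\Bigl(|J|^2-(1+\tau)J\cdot Y+(A+1)|Y|^2+u|B+Y|^2
+RB\cdot Y+\frac{\varepsilon h}{2\theta}\Bigr).
\]
We have $(1+\tau)J\cdot Y\le\frac12|J|^2+\frac A2|Y|^2$. Since $R^2\le Au/2$ and
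$R\le\frac12$, we also have
\[
RB\cdot Y=R(B+Y)\cdot Y-R|Y|^2
\ge-\frac u2|B+Y|^2-\Bigl(\frac A4+\frac12\Bigr)|Y|^2 .
\]
Therefore
\[
-\ddt\mathcal F\ge\frac12\int\Bigl(|J|^2+|Y|^2+u|B+Y|^2
+\frac{\varepsilon h}{\theta}\Bigr),
\]
and \eqref{apriori} follows from \eqref{coerc}.
\end{proof}

Note that \eqref{apriori} bounds both $\|\theta(t)\|_{L^1+L^\infty}$ and the
measure of $\{\theta(t)\le\frac12\}$.

\begin{lemma}
\label{lem:eps}
If $\varepsilon>0$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
Assume $T^*<\infty$. In this proof constants may depend on $\varepsilon$ and
$T^*$. By conservation of mass, $b$ and $\rho$ are bounded. Let $q=N+1=d+3$ and
$\beta=\theta^{-1}\mathbf 1_{\{\theta\le1/4\}}$. Then
$\beta\in L^q(\R^d\times(0,T^*))$ by \eqref{apriori}. For $t_0<t<T^*$, equation
\eqref{mildu} yields
\[
\|u(t)\|_\infty\le\|u(t_0)\|_\infty+C\int_{t_0}^t
\Bigl((t-s)^{-\frac12}+(t-s)^{-\frac12-\frac d{2q}}\|\beta(s)\|_q\Bigr)
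\|u(s)\|_\infty\dd s .
\]
Since $q>d+2$, H\"older's inequality shows that the last term is at most
$\frac12\sup_{t_0\le s\le t}\|u(s)\|_\infty$ when $t_0$ is close to $T^*$. Hence
$u$ is bounded.

Let $n=Nd$, $y=(\theta^{-1}-4)_+$ and $G(\theta)=y^n$. Then
$G'=-n\theta^{-2}y^{n-1}$ and $0\le G''\le n(n+1)\theta^{-4}y^{n-2}$. As
$f\ge\varepsilon h$, and $h=\theta^{-N}\ge\theta^{-2}$ where $y>0$,
\[
\tau\ddt\int G(\theta)
=-\int G''\bigl(|\nabla\theta|^2+ub\cdot\nabla\theta\bigr)+\int G'f
\le\int\theta^{-4}y^{n-2}(C-n\varepsilon y).
\]
The last integrand is bounded above, because it is positive only where
$0<y<C/(n\varepsilon)$. It vanishes outside $\{\theta\le\frac14\}$, a set of
bounded measure. So $\int_{\{\theta\le1/4\}}\theta^{-n}$ is bounded on $(0,T^*)$.
Since $f\le C(1+\theta^{-N})$, the source $f$ is bounded in $L^d+L^\infty$.
Lemma~\ref{lem:pos} with $p=n$ bounds $1/\theta$, which contradicts
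Proposition~\ref{pr:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
We attach a subscript $\varepsilon$ to the solutions of Lemma~\ref{lem:eps}, and
let $\varepsilon\searrow0$ along subsequences. Below, $T<\infty$ is arbitrary
and all bounds are uniform in $\varepsilon$.

\medskip\noindent{\bf Compactness.}
By \eqref{apriori}, $u_\varepsilon$ is bounded in
$L^\infty(0,\infty;L^1\cap L^2)$, and $J_\varepsilon$ converges weakly in
$L^2(\R^d\times(0,\infty))$ to some $J$. The fields $b_\varepsilon$ are bounded
in $L^\infty(0,\infty;H^1)$. Moreover
$\partial_tb_\varepsilon=-\e^{\varepsilon\Delta}\mathbb QJ_\varepsilon$, where
$\mathbb Q$ is the orthogonal projection of $L^2$ onto gradients. Hence
$b_\varepsilon\to b$ in $C([0,T];L^2_{\rm loc})$. The identity
\begin{equation}
\label{split}
u_\varepsilon B_\varepsilon
=\sqrt{u_\varepsilon}\,\bigl(\sqrt{u_\varepsilon}(B_\varepsilon+Y_\varepsilon)\bigr)
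-u_\varepsilon Y_\varepsilon
\end{equation}
shows that $u_\varepsilon B_\varepsilon$ is bounded in $L^2(0,\infty;L^1)$. Thus
$\nabla u_\varepsilon$ is bounded in $L^2(0,T;L^1_{\rm loc})$, while
$\partial_tu_\varepsilon$ is bounded in $L^2(0,T;H^{-1})$. By the Aubin--Lions
lemma \cite[Corollary~4]{Si}, $u_\varepsilon\to u$ in $L^1_{\rm loc}$ and a.e.
Consequently $b=K*u=\nabla\varphi$.

Splitting the domain at $\theta_\varepsilon=\delta$ and using \eqref{apriori},
we obtain
\[
\int_0^T\!\!\int\varepsilon h(\theta_\varepsilon)\le C\delta+C_\delta T\varepsilon
\qquad\text{for every }\delta>0 .
\]
So $\varepsilon h(\theta_\varepsilon)\to0$ in $L^1(\R^d\times(0,T))$. The product
$b_\varepsilon\cdot J_\varepsilon$ is bounded in the same space. By Duhamel's
formula, $\theta_\varepsilon-1$ is bounded in $L^1(0,T;W^{1,1})$, and then
$\partial_t\theta_\varepsilon$ is bounded in $L^1(0,T;W^{-1,1})$. Hence
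$\theta_\varepsilon\to\theta$ in $L^1_{\rm loc}$ and a.e. Fatou's lemma gives
$\theta-1-\log\theta\in L^\infty(0,\infty;L^1)$, so $\theta>0$ a.e. By
Poincar\'e's inequality, $\log\theta_\varepsilon$ is bounded in
$L^2(0,T;H^1_{\rm loc})$. Therefore $Y_\varepsilon\rightharpoonup\nabla\log\theta$
in $L^2(\R^d\times(0,\infty))$.

These convergences give \eqref{weak}, with $J$ the weak limit of
$J_\varepsilon$.

\medskip\noindent{\bf Identification of the flux.}
By \eqref{split}, the functions
$\nabla\log(1+u_\varepsilon)
=(J_\varepsilon-u_\varepsilon B_\varepsilon)/(1+u_\varepsilon)$
are bounded in $L^2$ of space-time. They converge weakly to $\nabla\log(1+u)$.
We write the definition of $J_\varepsilon$ as
\[
\frac{\theta_\varepsilon}{1+\theta_\varepsilon}\nabla\log(1+u_\varepsilon)
+\frac{u_\varepsilon}{(1+\theta_\varepsilon)(1+u_\varepsilon)}\,b_\varepsilon
=\frac{\theta_\varepsilon}{(1+\theta_\varepsilon)(1+u_\varepsilon)}\,J_\varepsilon .
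\]
The scalar factors are bounded and converge a.e., so this identity passes to the
limit. Since $u\in L^2_{\rm loc}$, the chain rule for truncations of $u$ gives
$\nabla u=(1+u)\nabla\log(1+u)\in L^1_{\rm loc}$. As $\theta>0$ a.e., we conclude
that $J=\nabla u+ub/\theta$ a.e.

\medskip\noindent{\bf Conservation laws.}
By \eqref{split} and Fatou's lemma, $ub/\theta\in L^2(0,\infty;L^1)$. Let
$\chi\in C_c^\infty$ equal $1$ near the origin. Testing
$u_t=\Delta u+\nabla\cdot(ub/\theta)$ with $\chi(x/\ell)$ and letting
$\ell\to\infty$ shows that mass is conserved.

The function $\theta\in L^\infty(0,\infty;L^1+L^\infty)$ solves a heat equation
with source $b\cdot J\in L^2(0,\infty;L^1)$. By uniqueness in this class, it is
given by Duhamel's formula. Hence $\theta-1\in C([0,\infty);L^1)$ and
$\tau\int(\theta(t)-\theta_0)=\int_0^t\!\int b\cdot J$. On the other hand,
$b_t=-\mathbb QJ$ belongs to $L^2$ of space-time, so
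$\frac12\|b(t)\|_2^2-\frac12\|b(0)\|_2^2=-\int_0^t\!\int b\cdot J$. The sum of
these two identities is the conservation of energy.
\end{proof}

\section{Study of {\rm(S)} for $\tau_d<\tau\le1$}
\label{sec:smooth}

From now on $\varepsilon=0$. Let $G_t(x)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$.

\begin{theorem}
\label{th:smooth}
Let $d\ge3$, let $\tau$ satisfy \eqref{range}, and let the data satisfy
\eqref{data}.
\begin{itemize}
\item[(i)] The mild solution of {\rm(S)} is global. It is unique and smooth for
$t>0$, and
\[
\sup_{t>0}\bigl(\|u(t)\|_\infty+\|\theta(t)\|_\infty
+\|1/\theta(t)\|_\infty\bigr)<\infty .
\]
\item[(ii)] We have $\|u(t)\|_2\le C(1+t)^{-d/4}$ and
\[
\lim_{t\to\infty}\bigl(\|u(t)-MG_t\|_1+\|\theta(t)-1\|_\infty\bigr)=0 .
\]
\end{itemize}
\end{theorem}

In view of Lemma~\ref{lem:pos}, we look for a bound on a large negative power of
$\theta$. Given $p>0$, set
\[
\nu=\frac p\tau,\qquad k=\nu(p+1),\qquad
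\Phi(u)=1+\sum_{n\ge1}\frac{(ku)^n}{n!\,\nu(\nu+1)\cdots(\nu+n-1)} .
\]
The function $\Phi$ is entire, all its derivatives are positive on $[0,\infty)$,
and
\begin{equation}
\label{ode}
u\Phi''+\nu\Phi'=k\Phi .
\end{equation}

\begin{lemma}
\label{lem:bessel}
For all $u>0$ and $Y,Z\in\R^d$,
\begin{equation}
\label{bessel}
\Phi|Y|^2+2\Phi'\,Y\cdot Z+\Bigl(\Phi''+\frac{\Phi'}u\Bigr)|Z|^2
\ge\frac{\nu}{\nu+1}\,\frac{|\Phi'Y+\Phi''Z|^2}{\Phi''} .
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\Phi''/\Phi'>0$. Equation \eqref{ode} and its derivative give
\begin{equation}
\label{riccati}
\frac\Phi{\Phi'}=\frac{ur+\nu}k,\qquad ur'=k-(\nu+1)r-ur^2 .
\end{equation}
Differentiating once more, we get $ur''+(\nu+2+2ur)r'=-r^2$, that is,
\[
\bigl(u^{\nu+2}(\Phi')^2r'\bigr)'=-u^{\nu+1}(\Phi'')^2 .
\]
Integration from $0$ shows that $r'<0$ for $u>0$.

The difference of the two sides of \eqref{bessel}, divided by $\Phi'$, equals
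$m_{11}|Y|^2+2m_{12}Y\cdot Z+m_{22}|Z|^2$, where
\[
m_{11}=\frac{ur+\nu}k-\frac{\nu}{(\nu+1)r},\qquad
m_{12}=\frac1{\nu+1},\qquad m_{22}=\frac{ur+\nu+1}{(\nu+1)u}.
\]
Here $m_{22}>0$, and by \eqref{riccati}
\begin{align*}
(\nu+1)u\,(m_{11}m_{22}-m_{12}^2)
&=\frac{(ur+\nu)(ur+\nu+1)}k-\frac{ur+\nu}r\\
&=-\frac{(ur+\nu)\,ur'}{kr}>0 .
\end{align*}
So the quadratic form is positive definite.
\end{proof}

\begin{lemma}
\label{lem:L}
Let $0<\tau\le1$ and $p(1-\tau)\le\tau(3+\tau)$. Then the functional
\[
\mathcal L=\int\theta^{-p}\bigl(\Phi(u)-1\bigr)
+\int\bigl(\theta^{-p}-1+p(\theta-1)\bigr)+\frac\nu2\int|\nabla\varphi|^2
\]
is nonincreasing on $[0,T^*)$.
\end{lemma}

\begin{proof}
We have $\mathcal L=\int(\theta^{-p}\Phi(u)-1)+\nu\mathcal E$, and $\mathcal E$ is
constant. Multiply the equations for $u$ and $\theta$ by $\theta^{-p}\Phi'$ and
$-\nu\theta^{-p-1}\Phi$ respectively, and integrate by parts. This gives
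$-\ddt\mathcal L=\int\theta^{-p}D$, with
\[
D=(\Phi''X-p\Phi'Y)\cdot J+(k\Phi Y-\nu\Phi'X)\cdot Y+\nu\Phi\,B\cdot J .
\]
We apply \eqref{null} with $P=\nu u\Phi'/(p+1)$ and obtain
\[
-\ddt\mathcal L\ge\int\theta^{-p}Q,\qquad
Q=D-\bigl(P'X-(p+1)PY\bigr)\cdot B .
\]
It remains to check that $Q\ge0$ pointwise. Substituting $X=J-uB$, we find
\begin{multline*}
Q=\Phi''|J|^2-(p+\nu)\Phi'\,J\cdot Y+(\nu\Phi-u\Phi''-P')\,J\cdot B\\
+k\Phi|Y|^2+2\nu u\Phi'\,Y\cdot B+uP'|B|^2 .
\end{multline*}
The coefficients of this quadratic form in $(J,Y,B)$ are continuous in $u$, so
we may assume $u>0$. Now $P'=\nu(u\Phi''+\Phi')/(p+1)$ and, by \eqref{ode},
$\nu\Phi=(u\Phi''+\nu\Phi')/(p+1)$. Hence
\[
\nu\Phi-u\Phi''-P'=-\frac{p+\nu}{p+1}\,u\Phi'' .
\]
With $Z=uB/(p+1)$ and $W=(\Phi'Y+\Phi''Z)/\Phi''$, we therefore have
\[
Q=\Phi''\bigl(|J|^2-(p+\nu)J\cdot W\bigr)
+k\Bigl(\Phi|Y|^2+2\Phi'\,Y\cdot Z+\Bigl(\Phi''+\frac{\Phi'}u\Bigr)|Z|^2\Bigr).
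\]
Lemma~\ref{lem:bessel} yields
\[
Q\ge\Phi''\Bigl(|J|^2-(p+\nu)J\cdot W+\frac{\nu^2(p+1)}{\nu+1}|W|^2\Bigr).
\]
The right-hand side is nonnegative if $4\nu^2(p+1)\ge(\nu+1)(p+\nu)^2$. Since
$\nu=p/\tau$, this condition reads
\[
0\le4\tau(p+1)-(p+\tau)(1+\tau)^2
=(1-\tau)\bigl(\tau(3+\tau)-p(1-\tau)\bigr),
\]
which holds by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
The number $\tau_d$ is the positive root of $\tau(3+\tau)=d(1-\tau)$. Under
\eqref{range} we can thus fix $p>d$ to which Lemma~\ref{lem:L} applies. The
constants below do not depend on $t\in(0,T^*)$.

\medskip\noindent{\bf Uniform bounds.}
The three integrands in $\mathcal L$ are nonnegative. The second one dominates
$c\theta^{-p}$ for $\theta\le\frac12$ and $c\theta$ for $\theta\ge2$. Also,
$\Phi(u)-1\ge c_nu^n$ for each integer $n\ge1$. Hence
\begin{equation}
\label{bounds}
\int_{\{\theta\le1/2\}}\theta^{-p}+\int_{\{\theta\ge2\}}\theta\le C,
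\qquad \int\theta^{-p}u^n\le C_n .
\end{equation}
In particular $\int_{\{u\ge1\}}\theta\le2M+C$. By H\"older's inequality,
\[
\int_{\{u\ge1\}}u^{n/(p+1)}
\le\Bigl(\int\theta^{-p}u^n\Bigr)^{\frac1{p+1}}
\Bigl(\int_{\{u\ge1\}}\theta\Bigr)^{\frac p{p+1}}\le C_n .
\]
Together with conservation of mass, this bounds $\|u\|_q$ for every
$1\le q<\infty$. It follows that $\|b\|_\infty\le C(\|u\|_1+\|u\|_{2d})\le C$.
For $d\le q<p$, estimate \eqref{bounds} then gives
\begin{equation}
\label{uB}
\|u/\theta\|_q\le2\|u\|_q+C\|u\|_{pq/(p-q)}\le C .
\end{equation}
Fix $q\in(d,p)$ and $t_0\in(0,T^*)$. For $t>t_0$, starting \eqref{mildu} at time
$t-t_0$, we get
\[
\|u(t)\|_\infty\le CMt_0^{-d/2}+C\int_0^{t_0}s^{-\frac12-\frac d{2q}}\dd s\le C .
\]
So $u$ and $ub$ are bounded, and $f=u^2+u|b|^2/\theta$ is bounded in $L^d$ by
\eqref{uB}. Lemma~\ref{lem:pos} bounds $\theta$ and $1/\theta$. By
Proposition~\ref{pr:local} we have $T^*=\infty$, and (i) is proved.

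\medskip\noindent{\bf Large time behaviour.}
We have
\[
\frac12\ddt\|b\|_2^2=-\int b\cdot J=-\int\Bigl(u^2+\frac{u|b|^2}\theta\Bigr).
\]
Thus $\|b\|_2$ is nonincreasing, and $\|u(t_j)\|_2\to0$ along a sequence
$t_j\to\infty$. The Hardy--Littlewood--Sobolev inequality and interpolation give
\begin{equation}
\label{b2}
\|b\|_2\le C\|u\|_{2d/(d+2)}\le C\|u\|_2^{1-2/d}.
\end{equation}
Hence $\|b(t)\|_2\to0$ and, since $b$ is bounded, $\|b(t)\|_d\to0$. By Sobolev's
inequality, for large $t$,
\[
\ddt\|u\|_2^2=-2\|\nabla u\|_2^2-2\int uB\cdot\nabla u
\le-(2-C\|b\|_d)\|\nabla u\|_2^2\le-\|\nabla u\|_2^2 .
\]
Nash's inequality now yields $\|u(t)\|_2\le C(1+t)^{-d/4}$. By \eqref{b2},
\[
\|uB\|_1\le C\|u\|_2\|b\|_2\le C(1+t)^{-(d-1)/2}\le C(1+t)^{-1}.
\]
Therefore \eqref{mildu} gives
\[
\|u(t)-\e^{t\Delta}u_0\|_1\le C\int_0^t(t-s)^{-1/2}(1+s)^{-1}\dd s\longrightarrow0 .
\]
Since $\|\e^{t\Delta}u_0-MG_t\|_1\to0$, this proves the assertion on $u$.

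Finally, $|ub|+f\le Cu$. For $t>2$ and $s\in[t-2,t-1]$, equation \eqref{mildt}
started at time $s$ and Sobolev's inequality give
\[
\|\theta(t)-1\|_\infty\le C\|\nabla\theta(s)\|_2
+C\sup_{\sigma\ge t-2}\|u(\sigma)\|_{2d}.
\]
The last term tends to zero by interpolation. By Lemma~\ref{lem:F} and the
boundedness of $\theta$, we have $\nabla\theta\in L^2(\R^d\times(0,\infty))$.
Averaging over $s$ completes the proof.
\end{proof}

\section{Pointwise bounds for $\tau=1$}

When the diffusivities are equal we can allow any dimension, an external field,
and temperatures with no limit at infinity. Define
\[
q(u)=\frac2{1+\sqrt{1+4u}},\qquad g(u)=\int_0^uq(s)\dd s .
\]
Then $0<q\le1$ and
\begin{equation}
\label{qeq}
uq^2+q=1,\qquad q'=-\frac{q^3}{2-q}\ge-q^3 .
\end{equation}
Since $q$ is decreasing and $(1+\sqrt u)^{-1}\le q\le u^{-1/2}$, we also have
\begin{equation}
\label{gb}
\sqrt u-1\le g(u)\le2\sqrt u .
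\end{equation}

\begin{theorem}
\label{th:max}
Let $d\ge1$, $\tau=1$, $0\le u_0\in L^1\cap L^\infty$, $\theta_0\in L^\infty$ and
$\inf\theta_0>0$. Let $F(x,t)$ be a smooth vector field, bounded with all its
derivatives, such that $\nabla\cdot F\le0$. Then {\rm(S)}, with $\nabla\varphi$
replaced by $\nabla\varphi+F$, has a unique global mild solution. It is smooth
for $t>0$ and satisfies
\begin{equation}
\label{third}
\theta\ge c_0\,\e^{g(u)},\qquad\text{where}\quad
c_0=\inf\bigl(\theta_0\e^{-g(u_0)}\bigr)
\ge(\inf\theta_0)\,\e^{-2\|u_0\|_\infty^{1/2}} .
\end{equation}
\end{theorem}

\begin{remark}
The constant $c_0$ does not involve the total mass or $F$. For example, no
spatially uniform field $F(t)$, however strong or rapidly varying, can cool the
medium below $c_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Let $w=g(u)-\log\theta$, so that $\nabla w=qX-Y$. From the equations,
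\begin{align*}
(\partial_t-\Delta)g(u)
&=q\Bigl(X\cdot B-uB\cdot Y-\frac{u\rho}\theta\Bigr)-q'|X|^2,\\
(\partial_t-\Delta)\log\theta&=X\cdot B+u|B|^2+|Y|^2 .
\end{align*}
We subtract, and use $Y=qX-\nabla w$ and $|Y|^2=q^2|X|^2-(qX+Y)\cdot\nabla w$.
With $v=quB+qX+Y$, this gives
\begin{align*}
w_t-\Delta w-v\cdot\nabla w
&=-(q'+q^2)|X|^2-(1-q+uq^2)X\cdot B-u|B|^2-\frac{qu\rho}\theta\\
&=-(q'+q^3)|X|^2-u|B+q^2X|^2-\frac{qu\rho}\theta\ \le0 ,
\end{align*}
by \eqref{qeq} and $\rho\ge0$. On compact subintervals of $(0,T^*)$, both $w$
and $v$ are bounded. By the maximum principle, $\sup w(t)$ is nonincreasing on
$(0,T^*)$.

The function $\e^g$ is convex, because $q'+q^2\ge0$. Jensen's inequality thus
gives $\e^{t\Delta}\theta_0\ge c_0\exp g(\e^{t\Delta}u_0)$. The integrals in
\eqref{mildu}--\eqref{mildt} are $O(\sqrt t)$ in $L^\infty$ as $t\searrow0$.
Hence $\limsup_{t\searrow0}\sup w(t)\le-\log c_0$, and \eqref{third} holds on
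$(0,T^*)$.

Suppose $T^*<\infty$. For $T<T^*$ let
$\Theta=\sup_{t\le T}\|\theta(t)\|_\infty$. By \eqref{third} and \eqref{gb}, on
$(0,T]$ we have $\theta\ge c_0$ and
\[
u\le U:=\bigl(1+\log(\Theta/c_0)\bigr)^2 .
\]
Consequently $|b|+\rho\le CU$ and $|ub|+f\le CU^3$. Then \eqref{mildt} gives
\[
\Theta\le\|\theta_0\|_\infty
+C\bigl(\sqrt{T^*}+T^*\bigr)\bigl(1+\log(\Theta/c_0)\bigr)^6 .
\]
This bounds $\Theta$, and therefore $U$, independently of $T$. So $u$ and
$1/\theta$ stay bounded as $t\nearrow T^*$, which contradicts
Proposition~\ref{pr:local}.
\end{proof}

\end{document}
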